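\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}
\title{Enlargeability and admissible metrics for the $\sigma_k$-Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an obstruction of Gromov--Lawson type to metrics whose Schouten tensor lies in the cone $\Gamma_k^+$ with $k<\frac n2$, with no assumption on the Weyl tensor. It applies to a range of $k$ of length proportional to $n$, and it involves the metric only through a scale-invariant pinching quantity. For example, if $n$ is large and $k\geq(\frac12-\ep_0)n$, then no metric of constant positive scalar curvature on $T^{n-2}\times\Sp^2$ is $k$-admissible. We also give examples showing that the result is qualitatively sharp.
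\end{abstract}

\section{Introduction}

For a Riemannian manifold $(M^n,g)$ with $n\geq3$, let
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}g\Big)
\]
be the Schouten tensor, and write $\sigma_1(g)=\tr_gA_g=\frac{R_g}{2(n-1)}$. Let $\Gamma_k^+\subset\R^n$ be the cone on which the elementary symmetric polynomials $\sigma_1,\dots,\sigma_k$ are positive. The metric $g$ is called $k$-admissible if the eigenvalues of its Schouten tensor satisfy
\begin{equation}\label{adm}
\lambda(g^{-1}A_g)\in\Gamma_k^+\quad\text{on }M.
\end{equation}
This inclusion is the standing hypothesis in the positive case of the $\sigma_k$-Yamabe problem. That is so on closed manifolds \cite{Via,LL,STW,CGW}, and also in the existence theorems of Duncan \& Wang \cite{DW} on non-compact manifolds. Much less is known about which manifolds satisfy it.

When $k=1$, \eqref{adm} says that $R_g>0$. The obstructions of Schoen \& Yau \cite{SY} and Gromov \& Lawson \cite{GL} then apply, and the universal cover of a closed $M$ has macroscopic dimension at most $n-2$ \cite{OAI}. The product $T^{n-2}\times\Sp^2$ attains this bound. When $k\geq\frac n2$, Guan, Viaclovsky \& Wang \cite{GVW} showed that $\Ric_g>0$, so $\pi_1(M)$ is finite.

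For $1<k<\frac n2$, strong restrictions are known if $g$ is locally conformally flat; see Chang, Hang \& Yang \cite{CHY}, Gonz\'alez \cite{Gon} and Guan, Lin \& Wang \cite{GLW}. These rely on the developing map, or on the Schouten tensor determining the full curvature. For general metrics the known results are constructions. In particular, Botvinnik \& Labbi \cite{BL} realised every finitely presented group as $\pi_1(M)$ when $n-2k>\sqrt{n-\frac1{n-1}}-1$, and they asked which manifolds admit such metrics when $k=2$. We know of no obstruction in the literature, for any $k<\frac n2$, beyond those to positive scalar curvature.

In this paper we give one, for $\frac kn$ near $\frac12$, among metrics for which the following quantity is bounded. For $R_g>0$, define
\[
L(g)=\inf\big\{L:\ \text{there is }\hat g\in[g]\text{ with }\sigma_1(\hat g)\geq1\text{ and }\sigma_1(g)\,g\leq L\,\hat g\big\}.
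\]
On a closed manifold $1\leq L(g)\leq\max R_g/\min R_g$, so $L(g)=1$ when $R_g$ is constant. However, $L(g)$ does not control the oscillation of $R_g$ (see Remark \ref{neck}).

Following \cite{GL}, a closed oriented Riemannian manifold $N^m$ is compactly enlargeable if its finite covers admit maps to $\Sp^m$ of non-zero degree and arbitrarily small Lipschitz constant. Examples are tori, and non-positively curved manifolds with residually finite fundamental group. Our main result is as follows.

\begin{thm}\label{main}
There is a universal constant $C$ with the following property. Let $(M^n,g)$ be a closed connected manifold with $R_g>0$ and $\lambda(g^{-1}A_g)\in\overline{\Gamma_k^+}$, where $k\leq\frac n2$. Suppose there is a map from $M$ to a compactly enlargeable manifold $N^m$ which is non-zero on $H^m(N;\R)$. Then
\begin{equation}\label{bound}
\frac mn\leq C\,L(g)^{3/4}\Big(\frac{n-2k+\sqrt n}{n}\Big)^{1/4}.
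\end{equation}
In particular, \eqref{bound} holds whenever some product of $m$ classes in $H^1(M;\R)$ is non-zero.
\end{thm}

Here and below, universal means independent of everything, including $n$.

\begin{cor}\label{cor}
For every $\theta\in(0,1)$ and $L\geq1$ there are $\ep_0>0$ and $n_0$ such that the following holds for $n\geq n_0$, $k\geq(\frac12-\ep_0)n$ and $m\geq\theta n$. If $N^m$ is compactly enlargeable and $F^{n-m}$ is closed, then $N\times F$ has no $k$-admissible metric with $L(g)\leq L$.
\end{cor}

Note that $N\times\Sp^{n-m}$ has metrics of positive scalar curvature whenever $n-m\geq2$.

\begin{rmk}
In Section \ref{ex} we show that the product metric on $T^m\times\Sp^{n-m}$, which has $L(g)=1$, is $k$-admissible when
\[
m\leq\frac{(n-2k)^2}{4n}-1.
\]
Thus, among metrics with $L(g)\leq L$, the largest possible $m$ in Theorem \ref{main} is $o(n)$ if and only if $\frac kn\to\frac12$. We do not expect the exponents in \eqref{bound} to be optimal.
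\end{rmk}

\begin{rmk}
Theorem \ref{main} falls short of an obstruction to \eqref{adm} alone. We have not been able to remove the factor $L(g)$, and it remains open whether $T^{n-2}\times\Sp^2$ has a $k$-admissible metric for some $1<k<\frac n2$. The theorem also gives no information in low dimensions, or when $\frac kn$ is far from $\frac12$.
\end{rmk}

We deduce Theorem \ref{main} from a quantitative statement about maps to spheres. It can be viewed as a non-sharp analogue of Llarull's theorem \cite{Lla} in positive codimension. Throughout the paper we set
\[
\ep=\frac{n-2k+\sqrt n}{n},\qquad\theta=\frac mn .
\]

\begin{thm}\label{maps}
There is a universal constant $\delta>0$ with the following property. Let $(M^n,g)$ be closed and connected, with $\lambda(g^{-1}A_g)\in\overline{\Gamma_k^+}$ and $k\leq\frac n2$. Let $\hat g\in[g]$ satisfy $\sigma_1(\hat g)\geq1$ and $\sigma_1(g)g\leq L\hat g$. Suppose that $1\leq m\leq n$ and
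\begin{equation}\label{hyp}
\ep\leq\delta^2\theta^4L^{-3}.
\end{equation}
Then every smooth map $u_0:M\to\Sp^m$ with $|du_0|^2_{\hat g}<\delta^2\theta^8L^{-5}$ is zero on $H^m(\Sp^m;\R)$.
\end{thm}

Apart from the conformally flat results, the closest earlier work concerns non-negative or almost non-negative Ricci curvature. Cucinotta \& Mondino \cite{CM} bound the large-scale dimension when the sum of the lowest Ricci eigenvalues is positive and the negative part of $\Ric$ is sufficiently small; see also Kong \& Zhu \cite{KZ}. For given $n$ and $k<\frac n2$, the negative part of $\Ric$ may be a definite fraction of $R_g$. We therefore cannot argue by compactness, and we need estimates with universal constants. In the negative case, topological obstructions to admissibility on manifolds with boundary were recently found by Fang \& Gursky \cite{FG}, using Morse theory.

Let us outline the proof of Theorem \ref{maps}. We measure the size of a map $u:M\to\Sp^m$ by the principal eigenvalue of a problem with potential $|du|^2$. We then minimise this eigenvalue in a non-trivial cohomology class, multiplying the class by a power of $2$ so that the minimum has a prescribed size. The minimiser is essentially harmonic with respect to the square of the principal eigenfunction. Bochner's formula involves only the Ricci tensor of $g$, and it shows that most of the energy lies in far fewer than $m$ directions. Pushing $u$ in the remaining directions then lowers the eigenvalue, which is a contradiction.

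Several ingredients are borrowed. The last step refines the averaging argument of Lawson \& Simons \cite{LS} and Leung \cite{Leu}, and our regularisation is modelled on that of Sacks \& Uhlenbeck \cite{SU}. A different extremal problem linking Schr\"odinger operators with harmonic maps to spheres was studied by Karpukhin \& Stern \cite{KS}.
\medskip

In Section \ref{pre} we prove an algebraic lemma and fix our parameters. In Section \ref{var} we study the variational problem. The theorems are proved in Section \ref{pf}, and Section \ref{ex} contains the examples.

\section{Preliminaries}\label{pre}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ universal. Norms of tensors and linear maps are Hilbert--Schmidt norms. Norms, derivatives and integrals refer to $g$ unless otherwise indicated. We abbreviate $\sigma=\sigma_1(g)$.

\subsection{The Ricci tensor of an admissible metric}

\begin{lem}\label{alg}
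There are universal constants $\ep_*,C_1>0$ such that the following holds if $\ep\leq\ep_*$ and $\lambda(g^{-1}A_g)\in\overline{\Gamma_k^+}$. The tensor
\[
\Ric^+=\Ric+C_1\ep\sigma g
\]
is non-negative, and for each $y\in(0,\frac12]$ at most $1+8ny^2$ of its eigenvalues are smaller than $y\sigma$.
\end{lem}

\begin{proof}
Note that $n\geq\ep^{-2}$ is large and $k\geq(1-\ep)\frac n2$. By continuity and scaling we may assume that $\lambda\in\Gamma_k^+$, $\lambda_1\leq\dots\leq\lambda_n$ and $\sigma=n$. The eigenvalues of $\Ric$ are $(n-2)\lambda_i+n$, so there is nothing to prove if $\lambda_1\geq0$.

Suppose $\lambda_1<0$, so that $\lambda'=(\lambda_2,\dots,\lambda_n)\in\Gamma_k^+$. Write $q_j=\sigma_j/\sigma_{j-1}$. Since $\sigma_k(\lambda)>0$, we have $-\lambda_1<q_k(\lambda')$. The Newton--Maclaurin inequalities give
\[
q_k(\lambda')\leq\frac{n-k}{k}\cdot\frac{n-\lambda_1}{n-1},
\]
and hence $-\lambda_1-1\lesssim\ep$. For $i\geq2$, let $Q_i>0$ be the value of $q_{k-1}$ on $\lambda'$ with the entry $\lambda_i$ deleted. Then $\lambda_i+Q_i>0$, and the same inequalities give
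\[
Q_i\leq\frac{n-k}{k-1}\cdot\frac{n-\lambda_1-\lambda_i}{n-2}.
\]
We can therefore choose $C_1\geq4$ and $\ep_*$ so that $Q=1+C_1\ep$ is at most $2$ and exceeds $-\lambda_1$ and every $Q_i$. Put $z_i=\lambda_i+Q>0$ for $1\leq i\leq n$.

Euler's identity for $\sigma_k$ gives the formula $kq_k(\lambda')=\sum_{i\geq2}\frac{\lambda_iQ_i}{\lambda_i+Q_i}$, as in Marcus \& Lopes \cite{ML}. Each term is non-decreasing in $Q_i$, so
\[
k(Q-z_1)<kq_k(\lambda')\leq\sum_{i\geq2}\frac{\lambda_iQ}{\lambda_i+Q}=\sum_{i\geq2}\Big(\frac{z_i}4-\frac{(z_i-2Q)^2}{4z_i}\Big).
\]
Now $\sum_{i\geq2}z_i\leq n(1+Q)$, and $\frac14n(1+Q)-kQ\leq\frac14n(1-Q)+\frac12\ep nQ\leq0$. It follows that
\[
\sum_{i\geq2}\frac{(z_i-2Q)^2}{z_i}\leq4kz_1\leq2nz_1 .
\]
If $z_i<2y\leq1$ for $j\geq1$ indices $i\geq2$, then also $z_1<2y$. The last inequality then gives $\frac j{2y}\leq4ny$, that is, $j\leq8ny^2$. Finally, the eigenvalues of $\Ric^+$ are $(n-2)z_i+2Q\geq\frac12\sigma z_i$.
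\end{proof}

\subsection{The conformal factor and the choice of parameters}

From now until the end of the proof of Theorem \ref{maps}, we assume its hypotheses. We suppose for a contradiction that $u_0^*\omega\neq0$, where $\omega$ generates $H^m(\Sp^m;\R)$.

Write $\hat g=\rho g$ with $\rho=\exp(2v)$. By the transformation law for the scalar curvature,
\begin{equation}\label{conf}
\Delta v+\frac{n-2}2|\nabla v|^2+\rho\leq\sigma\leq L\rho .
\end{equation}
Evaluating at a minimum of $v$ shows that $L\geq1$. Multiplying the first inequality by $\zeta^2$ and integrating by parts gives
\begin{equation}\label{hardy}
\int\Big(\rho+\frac{n-2}4|\nabla v|^2\Big)\zeta^2\leq\int\sigma\zeta^2+\frac4{n-2}\int|\nabla\zeta|^2
\end{equation}
for every Lipschitz function $\zeta$. We set
\[
\beta=\frac{\delta\theta^4}{L^2},\qquad\alpha=\frac{\beta^2}L,\qquad\kappa=\frac1{8n},\qquad p=2n .
\]
The assumption on $u_0$ reads $|du_0|^2<\alpha\rho$. Since $\frac1n\leq\ep^2$, \eqref{hyp} implies
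\begin{equation}\label{par}
L\ep\leq\delta\beta,\qquad\frac L{n\alpha}\leq\delta^2,\qquad n\geq m\geq\delta^{-4}.
\end{equation}
We always take $\delta$ to be small, so that $n$ is large and Lemma \ref{alg} applies. The constants implied by $\lesssim$ do not depend on $\delta$. In contrast, $K$ denotes positive constants that may depend on all the data fixed so far, but not on the parameters $\eta$ and $T$ introduced below. Constants $K_T$ may also depend on $T$.

\section{A variational problem for maps into the sphere}\label{var}

For $u\in W^{1,2p}(M,\Sp^m)$, where $\Sp^m\subset\R^{m+1}$, write $e=|du|^2$ and $S=u^*g_{\Sp^m}$. Let $V=\alpha\rho/\kappa$, and define
\[
\Theta(u)=\sup_{\phi\neq0}\frac{\int e\phi^2}{\int(|\nabla\phi|^2+V\phi^2)},\qquad E(u)=\|1+e\|_{L^p},\qquad G_\eta=\Theta+\eta E .
\]
If $u$ is non-constant, then $\Theta(u)$ is the top eigenvalue of a compact self-adjoint operator on $H^1(M)$ which depends linearly and continuously on $e\in L^p$. This eigenvalue is simple, and so depends analytically on $e$. We denote its positive eigenfunction by $\phi$, normalised so that $\int(|\nabla\phi|^2+V\phi^2)=1$.

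\subsection{Existence of minimisers}

\begin{prop}\label{exist}
For every sufficiently small $\eta>0$ there is a smooth non-constant map $u:M\to\Sp^m$ which minimises $G_\eta$ in its homotopy class and satisfies $\frac\kappa4\leq G_\eta(u)<\kappa$. It solves
\begin{equation}\label{EL}
\dv(a\,du)+aeu=0,\qquad\text{where }a=\phi^2+b,\quad b=\ell(1+e)^{p-1},\quad\ell=\eta E(u)^{1-p}.
\end{equation}
\end{prop}

\begin{proof}
For $j\geq0$, let $I_j$ be the infimum of $G_\eta$ over maps with $u^*\omega=2^ju_0^*\omega$. Since $|du_0|^2<\kappa V$, we have $\Theta(u_0)<\kappa$, and so $I_0<\kappa$ for small $\eta$.

The map $(z,x)\mapsto(z^2/|z|,x)$ of $\Sp^m\subset\mathbb C\times\R^{m-1}$ has degree $2$ and is $2$-Lipschitz. Composing with it shows that $I_{j+1}\leq4I_j$.

As $2p>n$, a set of maps on which $E$ is bounded is precompact in $C^0$, and so meets only finitely many homotopy classes. Hence $I_j\to\infty$, and there is a $j$ with $\frac\kappa4\leq I_j<\kappa$. Both $\Theta$ and $E$ are weakly lower semicontinuous on $W^{1,2p}$, so $I_j$ is attained by some $u$.

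If $\dot e$ is a variation of $e$, the corresponding variation of $G_\eta$ is $\int a\dot e$. Thus $u$ is a weak solution of \eqref{EL}. Moreover $u\in C^{0,\gamma}$ and $\phi\in W^{2,p}\subset C^{1,\gamma}$ for some $\gamma>0$.

The system \eqref{EL} is non-degenerate and of Uhlenbeck type, with H\"older coefficients and natural growth. H\"older continuous weak solutions of such systems have H\"older continuous gradient, by the usual perturbation of Uhlenbeck's theorem \cite{Uhl}; cf.\ \cite{GM}. Indeed, on a ball $B_r$ compare $u$ with the solution of the frozen homogeneous system having the same boundary values. By the maximum principle the two differ by $O(r^\gamma)$. The term $aeu$ therefore contributes $O(r^\gamma)\int_{B_r}(1+e)^p$ to the comparison estimate, and Campanato's iteration applies. Schauder theory, applied alternately to $\phi$ and $u$, then shows that both are smooth.
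\end{proof}

\subsection{The Bochner estimate}

Let $u$ be as in Proposition \ref{exist}, and set
\[
\vartheta=\Theta(u)\in(0,\kappa),\qquad\alpha'=\frac{\vartheta\alpha}\kappa,\qquad\psi=\log\phi,\qquad d\mu=\phi^2dv_g .
\]
The eigenvalue equation and the normalisation read
\begin{equation}\label{eig}
e=\alpha'\rho-\vartheta\frac{\Delta\phi}\phi,\qquad\int(|\nabla\psi|^2+V)\,d\mu=1,\qquad\int e\,d\mu=\vartheta .
\end{equation}
We will compare all quantities with
\[
Z=\int\rho e\,d\mu\leq K .
\]
Below, $\nabla du$ denotes the covariant Hessian of $u$ as a map into $\Sp^m$.

\begin{prop}\label{boch}
If $\eta$ is sufficiently small, then $\vartheta\geq\frac\kappa5$, $Z\geq K^{-1}$ and $\phi\geq K^{-1}$. Moreover
\begin{gather}
\int\rho^2\,d\mu\lesssim\frac Z\alpha,\qquad\int\rho|\nabla v|^2\,d\mu\lesssim\delta^2Z,\label{B1}\\
\int\Big(|\nabla du|^2+\langle\Ric^+,S\rangle+e^2+\frac{|\nabla\psi|^4}{n^2}\Big)d\mu\lesssim\beta Z.\label{B2}
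\end{gather}
\end{prop}

\begin{proof}
\textbf{Step 1: the Hessian of $\psi$.} Let $J=\int|\nabla^2\psi|^2d\mu$. We use a familiar integration by parts (cf.\ \cite{JM}). The integral of $\dv(\phi^2|\nabla\psi|^2\nabla\psi)$ vanishes, so
\[
2\int|\nabla\psi|^4d\mu=-\int\big(|\nabla\psi|^2\Delta\psi+2\nabla^2\psi(\nabla\psi,\nabla\psi)\big)d\mu\leq(\sqrt n+2)\int|\nabla^2\psi||\nabla\psi|^2d\mu .
\]
Since $\Delta\phi/\phi=\Delta\psi+|\nabla\psi|^2$, we deduce that
\begin{equation}\label{JM}
\int|\nabla\psi|^4d\mu\leq nJ,\qquad\int\Big(\frac{\Delta\phi}\phi\Big)^2d\mu\leq4nJ .
\end{equation}
By \eqref{eig} and Young's inequality, $e^2\leq2\alpha'\rho e+\vartheta^2(\Delta\phi/\phi)^2$. As $n\vartheta\leq\frac18$, this gives
\begin{equation}\label{e2}
\int e^2d\mu\leq2\alpha Z+\frac\vartheta2J .
\end{equation}

\noindent\textbf{Step 2: the integral identity.} Bochner's formula for maps into $\Sp^m$ is
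\[
\tfrac12\Delta e=\langle du,d(\Delta u+eu)\rangle+\mathcal B,\qquad\mathcal B=|\nabla du|^2+\langle\Ric,S\rangle-e^2+|S|^2 .
\]
The field $\Delta u+eu$ is tangent to the sphere. Multiplying by $a$ and using \eqref{EL}, we find that $\mathcal M+\mathcal P=0$, where
\[
\mathcal M=\int\phi^2\big(\mathcal B-\tfrac12\Delta e\big),\qquad\mathcal P=\int b\big(\mathcal B-\tfrac12\Delta e\big).
\]
Bochner's formula for $\psi$, together with $\int\Delta\Delta\psi\,d\mu=-2\int\nabla\psi\cdot\nabla\Delta\psi\,d\mu$, gives
\[
\int\phi^2\Delta\big(\Delta\psi+|\nabla\psi|^2\big)=2J+2\int\Ric(\nabla\psi,\nabla\psi)\,d\mu .
\]
Substituting \eqref{eig} into $\Delta e$, we therefore obtain
\begin{equation}\label{M}
\mathcal M=\vartheta J+\int\big(\mathcal B+\vartheta\Ric(\nabla\psi,\nabla\psi)+2\alpha'\rho\,\nabla v\cdot\nabla\psi\big)d\mu .
\end{equation}
In particular $\mathcal M\geq-K$, by \eqref{eig} and \eqref{e2}.
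\medskip

\noindent\textbf{Step 3: the penalty term.} Let $H=\int(1+e)^{p-2}|\nabla e|^2$. Testing the inequality $\Theta(u)<\kappa$ with $(1+e)^{p/2}$ gives
\[
\int e(1+e)^p\leq\frac n8H+K\int(1+e)^p .
\]
On the other hand,
\[
\mathcal P\geq\ell\Big(\frac{p-1}2H-\int e(1+e)^p-K\int(1+e)^p\Big).
\]
Since $\frac{p-1}2\geq\frac n4$, these combine with H\"older's inequality to give
\[
\mathcal P\geq\ell\int(1+e)^{p+1}-K\ell\int(1+e)^p\geq K^{-1}\eta E^2-K\eta E .
\]
This has two consequences. First, $\mathcal P\geq-K\eta$, so
\begin{equation}\label{Meta}
\mathcal M\leq K\eta .
\end{equation}
Second, $\mathcal P=-\mathcal M\leq K$ and $\eta E<\kappa$, so $\eta E^2\leq K$ and $\eta E\leq K\sqrt\eta$. Thus for small $\eta$ we have $\vartheta\geq\frac\kappa5$, and hence
\[
\tfrac1{40}\leq n\vartheta\leq\tfrac18,\qquad\tfrac\alpha5\leq\alpha'\leq\alpha .
\]

\noindent\textbf{Step 4: comparison with $Z$.} Let
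\[
X=n\int\rho|\nabla v|^2d\mu,\qquad Y=\int\rho^2d\mu,\qquad U=\frac1n\int\rho|\nabla\psi|^2d\mu .
\]
Apply \eqref{hardy} with $\zeta=\phi\sqrt\rho$. Here $|\nabla\zeta|^2\leq2\rho\phi^2(|\nabla\psi|^2+|\nabla v|^2)$, $\sigma\leq L\rho$ and $n$ is large, so $X\lesssim LY+U$. Next, by \eqref{eig},
\[
Z=\alpha'Y+\vartheta\int\rho\big(|\nabla\psi|^2+2\nabla v\cdot\nabla\psi\big)d\mu\geq\frac\alpha5Y+\frac1{80}U-\frac X{n^2}.
\]
The last term can be absorbed, because $L/n\leq\delta^2\alpha$. Therefore
\begin{equation}\label{XYU}
Y\lesssim Z/\alpha,\qquad U\lesssim Z,\qquad X\lesssim LZ/\alpha .
\end{equation}
With \eqref{par}, this proves \eqref{B1}. The normalisation in \eqref{eig} gives $1\leq K(U+Y)$, so $Z\geq K^{-1}$.
\medskip

\noindent\textbf{Step 5: conclusion.} We combine \eqref{e2}, \eqref{M} and \eqref{Meta}, using $\Ric\geq\Ric^+-C_1L\ep\rho g$ and $\Ric^+\geq0$. This gives
\[
\int\big(|\nabla du|^2+\langle\Ric^+,S\rangle\big)d\mu+\frac\vartheta2J\leq2\alpha Z+C_1L\ep(Z+U)+2\alpha\sqrt{XU}+K\eta .
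\]
We have $\alpha\leq\beta$, $L\ep\leq\beta$ and $\alpha\sqrt{XU}\lesssim\sqrt{L\alpha}\,Z=\beta Z$. Also $K\eta\leq\beta Z$ for small $\eta$. The right-hand side is thus $\lesssim\beta Z$, and \eqref{B2} follows from \eqref{JM} and \eqref{e2}.

It remains to bound $\phi$ from below. By \eqref{eig} and \eqref{B2}, $1\leq K(\|\phi\|_{L^2}+\|\phi\|_{L^2}^2)$, so $\|\phi\|_{L^2}\geq K^{-1}$. As $\phi$ is bounded in $H^1$, the Sobolev inequality and interpolation give $\|\phi\|_{L^1}\geq K^{-1}$. Finally, $(-\Delta+V)\phi\geq0$, and the Green's function of $-\Delta+V$ has a positive lower bound. Hence $\phi\geq K^{-1}\int V\phi\geq K^{-1}$.
\end{proof}

\subsection{The stability inequality}

Since $\Theta$ is a supremum, its second variation contains a positive term coming from the change in $\phi$. The next proposition shows that this term involves only the $1$-form $\langle du,\xi\rangle$. No spectral gap for the measure $\mu$ is needed.

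\begin{prop}\label{stab}
Let $T\geq1$, and let $\eta$ be sufficiently small depending on $T$. Let $\xi:M\to\R^{m+1}$ be smooth and supported in $\{e\leq2T\}$, with $\xi\perp u$ and $\int\langle du,d\xi\rangle\,d\mu=0$. Then
\[
\int e|\xi|^2d\mu\leq2\int|d\xi|^2d\mu+\frac8\vartheta\int|\langle du,\xi\rangle|^2d\mu+\eta\sup|\xi|^2 .
\]
\end{prop}

\begin{proof}
The energy density of $u_s=(u+s\xi)/|u+s\xi|$ is $e+se_1+s^2e_2+O(s^3)$, where
\[
e_1=2\langle du,d\xi\rangle,\qquad e_2=|d\xi|^2-e|\xi|^2 .
\]
The first variation of $\Theta$ is $\int e_1d\mu=0$. Since $u$ is a critical point of $G_\eta$, the first variation of $E$ vanishes as well.

We have $\ell\leq K\eta$, and so $b\leq K_T\eta$ on the support of $\xi$. The coefficient of $s^2$ in $\eta E(u_s)$ is therefore
\begin{equation}\label{pen2}
\int b\Big(e_2+\frac{p-1}2\cdot\frac{e_1^2}{1+e}\Big)\leq K_T\eta\int|d\xi|^2d\mu,
\end{equation}
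where we used $\phi\geq K^{-1}$.

For any function $\zeta$, the eigenvalue equation gives
\[
\vartheta\int\big(|\nabla(\phi\zeta)|^2+V\phi^2\zeta^2\big)-\int e\phi^2\zeta^2=\vartheta\int|\nabla\zeta|^2d\mu .
\]
By second order perturbation theory for a simple eigenvalue, the coefficient of $s^2$ in $\Theta(u_s)$ is then
\begin{equation}\label{th2}
\int e_2\,d\mu+\sup_\zeta\Big\{2\int e_1\zeta\,d\mu-\vartheta\int|\nabla\zeta|^2d\mu\Big\}.
\end{equation}

Let $\Xi=\langle du,\xi\rangle$. By \eqref{EL} we have $\dv(a\Xi)=\frac12ae_1$, and hence
\[
\tfrac12\phi^2e_1=\dv(\phi^2\Xi)+F,\qquad F=\phi^2\,\Xi\cdot\nabla\log(1+b\phi^{-2}).
\]
Note that $\int F=0$ and $|F|\leq b\,|\Xi|\,(p|\nabla e|+2|\nabla\psi|)$. On the support of $\xi$ we have $|\nabla e|\leq K_T|\nabla du|$. Proposition \ref{boch} therefore gives $\|F\|_{L^2}\leq K_T\eta\sup|\xi|$.

The expression in braces in \eqref{th2} equals
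\[
\Big(-4\int\Xi\cdot\nabla\zeta\,d\mu-\frac\vartheta2\int|\nabla\zeta|^2d\mu\Big)+\Big(4\int F\zeta-\frac\vartheta2\int|\nabla\zeta|^2d\mu\Big).
\]
The first bracket is at most $\frac8\vartheta\int|\Xi|^2d\mu$. The second is at most $K\|F\|_{L^2}^2$, by the bound $\phi\geq K^{-1}$ and the Poincar\'e inequality on $(M,g)$. Since $u$ minimises $G_\eta$, the sum of \eqref{pen2} and \eqref{th2} is non-negative. The result follows on taking $\eta$ small.
\end{proof}

\section{Proofs of the main results}\label{pf}

\begin{proof}[Proof of Theorem \ref{maps}]
We keep the notation of Section \ref{var}, and set
\[
\tau=\frac\beta{\delta^{1/5}m},\qquad y=\frac\beta{\delta^{1/5}\theta},\qquad t=\tau\rho .
\]
Then $\beta\leq y\leq\frac12$, and $n\beta^2\geq1$ by \eqref{par}. By Lemma \ref{alg}, at each point at most $9ny^2$ eigenvalues of $\Ric^+$ are smaller than $y\sigma$.

Define a symmetric endomorphism of $u^*T\Sp^m$ by
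\[
P=\big(I+t^{-1}du\,du^*\big)^{-1}.
\]
It acts as an approximate projection onto the directions in which $du$ is small. If $s_i$ are the singular values of $du$, then the eigenvalues of $P$ are $t/(t+s_i^2)$. So $P$ and $t^{-1}du^*P\,du$ have operator norm at most $1$, and $P\,du$ has operator norm at most $\frac12\sqrt t$. At most $e/t$ of the $s_i^2$ exceed $t$, and hence
\begin{equation}\label{trP}
\tr P^2\geq\tfrac14(m-e/t).
\end{equation}
Since $\nabla\log t=2\nabla v$, for any tangent vector $W$ we have
\[
\nabla_WP=2\,dv(W)\,(P-P^2)-t^{-1}P\big((\nabla_Wdu)\,du^*+du\,(\nabla_Wdu)^*\big)P .
\]
The operator norm bounds then give
\begin{equation}\label{dP}
|\nabla P|^2\lesssim\frac{|\nabla du|^2}t+m|\nabla v|^2,\qquad|\nabla(P\,du)|\leq3|\nabla du|+2|\nabla v|\,|P\,du| .
\end{equation}

\noindent\textbf{Step 1: $P\,du$ carries little energy.} We claim that
\begin{equation}\label{small}
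\int\rho\,|P\,du|^2d\mu\lesssim\delta^{1/5}\theta Z .
\end{equation}
For a unit vector $W$ we have $|P\,du(W)|^2\leq\min\{t,|du(W)|^2\}$. Summing over an eigenbasis of $\Ric^+$ gives
\[
\sigma|P\,du|^2\leq9ny^2\sigma t+y^{-1}\langle\Ric^+,S\rangle .
\]
By \eqref{B1}, \eqref{B2} and $\sigma\leq L\rho$, it follows that
\[
\int\sigma|P\,du|^2d\mu\lesssim\Big(\frac{Lny^2\tau}\alpha+\frac\beta y\Big)Z=(\delta^{2/5}+\delta^{1/5})\,\theta Z .
\]

We now pass from the weight $\sigma$ to the weight $\rho$, by applying \eqref{hardy} with $\zeta=\phi|P\,du|$. In view of \eqref{dP},
\[
|\nabla\zeta|^2\lesssim\phi^2\big(|\nabla du|^2+|\nabla v|^2|P\,du|^2+e|\nabla\psi|^2\big).
\]
As $n$ is large, the middle term is absorbed by the left-hand side of \eqref{hardy}. The other two terms contribute
\[
\lesssim\frac1n\int\big(|\nabla du|^2+e|\nabla\psi|^2\big)d\mu\lesssim\beta Z,
\]
by \eqref{B2} and the Cauchy--Schwarz inequality. Since $\beta\leq\delta\theta$, this proves \eqref{small}.
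\medskip

\noindent\textbf{Step 2: the test fields.} Extend $P$ to a symmetric matrix $\Pi$ on $\R^{m+1}$ by setting $\Pi u=0$. For a constant vector $w\in\R^{m+1}$ with tangential part $w^\top$,
\[
d(\Pi w)=(\nabla P)w^\top-\langle w,u\rangle P\,du-\langle P\,du,w\rangle u .
\]
Summing over an orthonormal basis gives $|d\Pi|^2=|\nabla P|^2+2|P\,du|^2\leq|\nabla P|^2+2e$.

Let $\gamma:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,T]$ and to $0$ on $[2T,\infty)$, with $|\gamma'|\leq2/T$. Put $\chi=\sqrt\rho\,\gamma(e)$ and $\xi_w=\chi\Pi w$.

The functional $w\mapsto\int\langle du,d\xi_w\rangle\,d\mu$ is linear, so its kernel contains $m$ orthonormal vectors. We apply Proposition \ref{stab} to the corresponding fields and add the results. On the left, the missing basis vector costs at most $\chi^2e$. On the right, including it only increases the sum. Thus
\begin{equation}\label{sum}
\int\chi^2e\,(\tr P^2-1)\,d\mu\leq2\int|d(\chi\Pi)|^2d\mu+\frac8\vartheta\int\rho|P\,du|^2d\mu+K\eta .
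\end{equation}

\noindent\textbf{Step 3: the contradiction.} By \eqref{B2}, the integrals of $e^2$ and $|\nabla du|^2$ against $\mu$ are at most $K$. Also $|\nabla(\gamma(e))|^2\lesssim|\nabla du|^2/T$. Hence
\[
\int\chi^2e\,d\mu\geq Z-\frac KT,\qquad\int|\nabla\chi|^2d\mu\lesssim\delta^2Z+\frac KT,
\]
where the second estimate uses \eqref{B1}. Moreover, by \eqref{B2},
\[
\int\frac\rho t\big(e^2+|\nabla du|^2\big)d\mu\lesssim\frac{\beta Z}\tau=\delta^{1/5}mZ .
\]
We insert these bounds into \eqref{sum}, together with \eqref{trP}, \eqref{dP}, \eqref{small} and
\[
|d(\chi\Pi)|^2\leq2m|\nabla\chi|^2+2\rho|d\Pi|^2,\qquad\vartheta^{-1}\leq40n .
\]
Since $n\theta=m$, the result is
\[
mZ\lesssim\delta^{1/5}mZ+Z+\frac KT+K\eta .
\]
Recall that $Z\geq K^{-1}$. Choosing first $T$ large and then $\eta$ small, we make the last two terms at most $Z$. Dividing by $mZ$ and using $m\geq\delta^{-4}$ gives $1\lesssim\delta^{1/5}$. This is false when $\delta$ is a sufficiently small universal constant.
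\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:M\to N$ be the given map, which we may take to be smooth. Note that $m\leq n$. Fix $L>L(g)$ and a corresponding metric $\hat g$.

Let $N'\to N$ be a connected finite cover with a smooth map $N'\to\Sp^m$ of non-zero degree and small Lipschitz constant. Let $M'$ be a component of the pulled-back cover of $M$, and let $u_0$ be the composition $M'\to N'\to\Sp^m$. A finite covering is injective on real cohomology, so $u_0^*\omega\neq0$. The lift of $f$ has the same Lipschitz constant as $f$, so by choosing $N'$ we can make $|du_0|_{\hat g}$ as small as we wish.

The lifted metrics satisfy the pointwise hypotheses of Theorem \ref{maps}, and so \eqref{hyp} must fail. That is, $\theta<\delta^{-1/2}L^{3/4}\ep^{1/4}$. Letting $L\to L(g)$ gives \eqref{bound}.

If a product of $m$ classes in $H^1(M;\R)$ is non-zero, then by multilinearity the classes may be taken to be integral. They then define a map to $T^m$ which is non-zero on $H^m$.
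\end{proof}

Corollary \ref{cor} follows by applying Theorem \ref{main} to the projection of a component of $N\times F$ onto $N$, with $k$ replaced by $\min\{k,\lfloor\frac n2\rfloor\}$.

\section{Examples}\label{ex}

We first show that the conclusion of Corollary \ref{cor} fails unless $\ep_0\to0$ as $\theta\to0$.

\begin{prop}
If $k\leq\frac n2$ and $1\leq m\leq\frac{(n-2k)^2}{4n}-1$, then the product of a flat torus $T^m$ and a round sphere $\Sp^{n-m}$ is $k$-admissible.
\end{prop}

\begin{proof}
Up to a positive factor, the Schouten tensor has eigenvalue $1$ with multiplicity $n-m$, and eigenvalue $-\frac{n-m}{n+m-2}\geq-1$ with multiplicity $m$. It therefore suffices to show that the vector with $m$ entries $-1$ and $n-m$ entries $1$ lies in $\Gamma_k^+$.

The elementary symmetric functions of this vector are the coefficients $c_j$ of the polynomial $(1-x)^m(1+x)^{n-m}$. They satisfy $c_0=1$, $c_1=n-2m$ and
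\[
(j+1)c_{j+1}=(n-2m)c_j-(n-j+1)c_{j-1}.
\]
Let $s=\frac{n-2m}{2k}$. The hypothesis gives $k(n-k+2)\leq(\frac n2-m)^2=k^2s^2$, and in particular $s\geq1$. Hence for $j\leq k-1$,
\[
(j+1)s+\frac{n-j+1}s\leq ks+\frac{n-k+2}s\leq2ks=n-2m .
\]
By induction, $c_{j+1}\geq sc_j>0$ for $0\leq j\leq k-1$.
\end{proof}

\begin{rmk}\label{neck}
A bound on $L(g)$ allows the scalar curvature to range over arbitrarily many scales. Consider the Schwarzschild-type metrics of \cite[Section 5]{DW},
\[
g=\big(1+c\,|x|^{-q}\big)^{4/q}|dx|^2\quad\text{on }\R^n\setminus\{0\},\qquad c>0,\quad0<q<n-2 .
\]
Their scalar curvature is positive and tends to zero at both ends. In the coordinate $t=\log|x|$ we have $g=\exp(2w)\,g_{\mathrm{cyl}}$, where $g_{\mathrm{cyl}}$ is the standard metric on $\R\times\Sp^{n-1}$ and
\[
w(t)=\tfrac2q\log\big(\exp(qt/2)+c\exp(-qt/2)\big)
\]
is convex. The metric $\hat g=\frac{n-2}2g_{\mathrm{cyl}}$ has $\sigma_1(\hat g)=1$, and
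\[
\sigma_1(g)\,g=\Big(\frac{n-2}2\big(1-w'^2\big)-w''\Big)g_{\mathrm{cyl}}\leq\hat g .
\]
Thus $L(g)\leq1$ for all of these metrics.
\end{rmk}

\begin{thebibliography}{99}
\footnotesize
\bibitem{BL} B. Botvinnik and M. Labbi, \emph{Compact manifolds with positive $\Gamma_2$-curvature}, Differential Geom. Appl. 37 (2014); arXiv:1305.5313.
\bibitem{CHY} S.-Y. A. Chang, F. Hang and P. C. Yang, \emph{On a class of locally conformally flat manifolds}, Int. Math. Res. Not. (2004), 185--209.
\bibitem{CGW} C. Chen, Z. Gao and W. Wu, \emph{Existence and optimal compactness for the $\sigma_k$-Yamabe problem}, arXiv:2612.29144.
\bibitem{CM} A. Cucinotta and A. Mondino, \emph{On manifolds with almost non-negative Ricci curvature and integrally-positive $k^{th}$-scalar curvature}, arXiv:2504.06865.
\bibitem{DW} J. A. J. Duncan and Y. Wang, \emph{Fully nonlinear Yamabe-type problems on non-compact manifolds}, arXiv:2401.07808.
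\bibitem{FG} H. Fang and M. J. Gursky, \emph{Admissibility, topology, and the $\sigma_k$-Loewner--Nirenberg problem}, arXiv:2606.16033.
\bibitem{GM} M. Giaquinta and G. Modica, \emph{Remarks on the regularity of the minimizers of certain degenerate functionals}, Manuscripta Math. 57 (1986), 55--99.
\bibitem{Gon} M. d. M. Gonz\'alez, \emph{Singular sets of a class of locally conformally flat manifolds}, Duke Math. J. 129 (2005), 551--572.
\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980), 209--230.
\bibitem{GLW} P. Guan, C.-S. Lin and G. Wang, \emph{Schouten tensor and some topological properties}, Comm. Anal. Geom. 13 (2005), 887--902.
\bibitem{GVW} P. Guan, J. Viaclovsky and G. Wang, \emph{Some properties of the Schouten tensor and applications to conformal geometry}, Trans. Amer. Math. Soc. 355 (2003), 925--933.
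\bibitem{JM} A. J\"ungel and D. Matthes, \emph{The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J. Math. Anal. 39 (2008), 1996--2015.
\bibitem{KS} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, arXiv:2207.13635.
\bibitem{KZ} B. Kong and X. Zhu, \emph{Positive scalar curvature and volume growth}, arXiv:2608.14438.
\bibitem{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.
\bibitem{Leu} P.-F. Leung, \emph{On the stability of harmonic maps}, Lecture Notes in Math. 949, Springer (1982), 122--129.
\bibitem{LL} A. Li and Y. Y. Li, \emph{On some conformally invariant fully nonlinear equations}, Comm. Pure Appl. Math. 56 (2003), 1416--1464.
\bibitem{Lla} M. Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. 310 (1998), 55--71.
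\bibitem{ML} M. Marcus and L. Lopes, \emph{Inequalities for symmetric functions and Hermitian matrices}, Canad. J. Math. 9 (1957), 305--312.
\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint (2026), github.com/openai/math.
\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.
\bibitem{STW} W. Sheng, N. S. Trudinger and X.-J. Wang, \emph{The Yamabe problem for higher order curvatures}, J. Differential Geom. 77 (2007), 515--553.
\bibitem{Uhl} K. Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. 138 (1977), 219--240.
\bibitem{Via} J. A. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.
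\end{thebibliography}

\end{document}
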